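\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\overline\Omega}

\title{Global regularity and the Stokes limit in a three-dimensional chemotaxis-Navier--Stokes system with rotational flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We study the system
\begin{align*}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-nc,\\
u_t+\kappa(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0
\end{align*}
in a smoothly bounded domain $\Omega\subset\R^3$, with or without exchange of oxygen through the boundary. The symmetric part of the matrix $S$ is nonnegative and depends only on $x$, and its rotational part may be of any size. We prove that the solution is global, classical and bounded whenever the Reynolds number $|\kappa|(\|u_0\|_{L^3}+\|\nabla\phi\|_{L^\infty}\|n_0\|_{L^1})$ lies below a constant depending only on $\Omega$. In particular, the chemotaxis-Stokes system ($\kappa=0$) is globally regular for arbitrarily large data. Without oxygen exchange, the solutions differ from the Stokes solution by at most $C|\kappa|e^{-\lambda t}$ in $L^\infty$. Rotation destroys the entropy inequality at the boundary. We replace it by a reverse Hölder inequality, proved by induction on the oxygen level.
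\end{abstract}

\section{Introduction}

Aerobic bacteria in a drop of water swim towards oxygen, consume it, and set the water in motion by their weight. Tuval et al.\ \cite{Tuval} modelled this by coupling a chemotaxis-consumption system to the Navier--Stokes equations. In three dimensions, and for scalar sensitivity, this model has global weak solutions which become smooth after a waiting time \cite{W16,W17}. Since the flows in question are slow, the convection term is often dropped. Wang, Winkler and Xiang \cite{WWX} justified this in the plane, with an error of order $|\kappa|e^{-\lambda t}$. In three dimensions Black \cite{Black} proved that weak solutions converge along subsequences, in space-time Lebesgue norms, to a weak solution of the chemotaxis-Stokes system. A full justification needs a regularity theory for large data.

\medskip\noindent\textbf{Regularity and rotational flux.}
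Such a theory has recently been obtained for $S=I$ by Shi, Wang and Yang. They proved global classical solvability, with bounds on finite time intervals, for the chemotaxis-Stokes system in $\R^3$ \cite{SWY1} and for the fluid-free Neumann problem in bounded domains \cite{SWY2}. Their proofs localize a variant of the entropy
\begin{equation}\label{entropy}
\int n\ln n+\frac12\int\frac{|\nabla c|^2}{c}
\end{equation}
of \cite{DLM,W12}.

Near surfaces, however, the chemotactic flux need not be parallel to $\nabla c$, and the sensitivity becomes a matrix \cite{XO}. Already for $S\xi=\xi+\omega\times\xi$ with constant $\omega\in\R^3$, the derivative of \eqref{entropy} contains
\begin{equation}\label{bad}
\int_{\partial\Omega}n\,(\omega\times\nabla c)\cdot\nu .
\end{equation}
This term has no sign. Unlike the terms caused by boundary curvature, it scales in the same way as the dissipation. For linear diffusion and matrix-valued $S$, the three-dimensional literature provides generalized solutions \cite{W15}, and classical solutions for small data \cite{Cao,CL} or for sensitivities which decay as $n\to\infty$ \cite{WC}. If oxygen is exchanged through the boundary, the three-dimensional existence result of \cite{BT} concerns weak solutions even for $S=I$.

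\medskip\noindent\textbf{Main results.}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. For $\kappa\in[-1,1]$ we consider
\begin{equation}\label{sys}\tag{$\Lambda_\kappa$}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-nc,\\
u_t+\kappa(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0
\end{aligned}\right.
\end{equation}
in $\Omega\times(0,\infty)$, together with
\begin{equation}\label{BC}
\begin{gathered}
(\nabla n-nS\nabla c)\cdot\nu=0,\quad\partial_\nu c=g(x)(\gamma-c),\quad u=0\quad\text{on }\partial\Omega,\\
(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{gathered}
\end{equation}
Here $\phi\in C^{1+\beta}(\bO)$ for some $\beta>0$, $0\le g\in C^2(\partial\Omega)$, and $\gamma\ge0$ is a constant. The sensitivity $S\in C^2(\bO\times[0,\infty)^2;\R^{3\times3})$ is assumed to satisfy
\begin{equation}\label{S}
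\begin{gathered}
S=S_{\rm sym}(x)+S_{\rm rot}(x,n,c),\qquad S_{\rm sym}^T=S_{\rm sym}\ge0,\qquad S_{\rm rot}^T=-S_{\rm rot},\\
S_{\rm rot}\text{ and }\nabla_xS_{\rm rot}\text{ are bounded on }\bO\times[0,\infty)\times[0,a]\text{ for each }a>0.
\end{gathered}
\end{equation}
This includes every $S=S(x)$ with $\xi\cdot S(x)\xi\ge0$, for instance all positive multiples of rotations by angles up to $\frac\pi2$. Let $\mathcal P$ denote the Helmholtz projection and $A$ the Stokes operator in $L^2_\sigma(\Omega)$. For the initial data we require
\begin{equation}\label{data}
\begin{gathered}
0\le n_0\in C^0(\bO),\quad n_0\not\equiv0,\qquad c_0\in W^{1,\infty}(\Omega),\quad c_0>0\text{ in }\bO,\\
u_0\in D(A^\alpha)\text{ for some }\alpha\in(\tfrac34,1).
\end{gathered}
\end{equation}

\begin{theorem}\label{T1}
There is $\eps_\Omega>0$, depending only on $\Omega$, with the following property. Assume \eqref{S} and \eqref{data}, and let $\kappa\in[-1,1]$ satisfy
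\begin{equation}\label{Re}
|\kappa|\Big(\|u_0\|_{L^3(\Omega)}+\|\nabla\phi\|_{L^\infty(\Omega)}\int_\Omega n_0\Big)\le\eps_\Omega .
\end{equation}
Then \eqref{sys}, \eqref{BC} has a global classical solution $(n^{(\kappa)},c^{(\kappa)},u^{(\kappa)})$, unique in the class of Lemma \ref{local}. There is $C>0$, independent of such $\kappa$, with
\[
\|n^{(\kappa)}(t)\|_{L^\infty(\Omega)}+\|c^{(\kappa)}(t)\|_{W^{1,\infty}(\Omega)}+\|u^{(\kappa)}(t)\|_{L^\infty(\Omega)}\le C\qquad\text{for all }t>0.
\]
\end{theorem}

Condition \eqref{Re} is void for $\kappa=0$. It involves neither $c_0$ nor $S$, and it involves $n_0$ only through the total mass. With regularity available, the Stokes limit takes the same form as in two dimensions.

\begin{theorem}\label{T2}
Assume in addition that $g\equiv0$. Then there are $C,\lambda>0$ such that for all $\kappa$ as in Theorem \ref{T1} and all $t>0$,
\[
\|(n^{(\kappa)}-n^{(0)})(t)\|_{L^\infty}+\|(c^{(\kappa)}-c^{(0)})(t)\|_{W^{1,\infty}}+\|(u^{(\kappa)}-u^{(0)})(t)\|_{L^\infty}\le C|\kappa|e^{-\lambda t}.
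\]
\end{theorem}

The problem studied in \cite{Black} is the case $S=I$, $g\equiv0$. We make no claim about large Reynolds numbers, Dirichlet data for $c$, or matrices outside \eqref{S}.

\medskip\noindent\textbf{Mathematical challenges and the approach.}
Under \eqref{Re} the velocity grows at most like $(\sup n)^{1/3}$ (Section \ref{s2}), so it disappears under blow-up. In the manner of \cite{GS}, Theorem \ref{T1} then reduces to a Liouville theorem (Sections \ref{s6} and \ref{s7}). The difficulty is to bound the flux $n|\nabla c|$ near the boundary, where \eqref{bad} is active.

We do so by bounding $\iint n^{3/2}c^{1/2}$ in terms of a median of $n$ at slightly later times. Where cells are sparse, this follows from a covering argument (Section \ref{s3}). In the interior, or where oxygen is scarce, it follows from the entropy (Section \ref{s4}). For the remaining case we consider the least oxygen level at which the bound fails (Section \ref{s5}), in analogy with the induction on energy in \cite{KM}. Cells lower the oxygen level, so the failure is confined to a single instant on the boundary. Since the boundary is two-dimensional, it would require more cells than conservation of mass allows.

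The entropy estimate with normalized density in Section \ref{s4}, and the heat kernel representation of $c$ in Section \ref{s6}, are counterparts of arguments in \cite{SWY1,SWY2}. The main new step is Section \ref{s5}. Theorem \ref{T2} is proved in Section \ref{s8}.

\section{Preliminaries. Local solutions and a bound for the velocity}\label{s2}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and put $c^*:=\max\{\|c_0\|_\infty,\gamma\}$. The Neumann heat kernel satisfies
\begin{equation}\label{gauss}
|\nabla_y\Gamma_\Omega(x,y,t)|\le Ct^{-2}e^{-|x-y|^2/(Ct)}\qquad\text{for }0<t\le1,
\end{equation}
see e.g.\ \cite[Lemma 2.2]{SWY2}. With $\mathcal D_s[f](x,t):=\int_s^t\int_\Omega\nabla_y\Gamma_\Omega(x,y,t-\sigma)\cdot f(y,\sigma)\,dy\,d\sigma$, the first equation and its boundary condition read
\begin{equation}\label{duh}
n(t)=e^{(t-s)\Delta}n(s)+\mathcal D_s[nS\nabla c+nu](t).
\end{equation}

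\begin{lemma}\label{local}
For each $\kappa\in[-1,1]$ there are a maximal $T\in(0,\infty]$ and a unique triple $(n,c,u)$ of class $C^0(\bO\times[0,T))\cap C^{2,1}(\bO\times(0,T))$, with $c\in L^\infty_{loc}([0,T);W^{1,\infty}(\Omega))$ and $u\in C^0([0,T);D(A^\alpha))$, which solves \eqref{sys}, \eqref{BC} together with some $P$. It satisfies $n\ge0$, $\int_\Omega n=\int_\Omega n_0$ and $0<c\le c^*$. If $T<\infty$, then $\|n(t)\|_\infty+\|u(t)\|_\infty$ is unbounded. Moreover, there is $t_0>0$ such that $T>t_0$ and $n,\nabla c,u$ are bounded on $\Omega\times(0,t_0)$, uniformly in $\kappa$.
\end{lemma}

\begin{proof}
This is the usual contraction argument (cf.\ \cite[Lemma 2.1]{W12}), applied to \eqref{duh} and to the Duhamel formulas for the Robin and Stokes semigroups, in the space of bounded functions with values in $C^0(\bO)\times W^{1,\infty}(\Omega)\times D(A^\alpha)$. The existence time depends only on the norm of the data. Hölder and Schauder estimates \cite{Lieb,Sol} give classical regularity. The bounds follow from the maximum principle and an integration. If $n$ and $u$ are bounded, then $\|c\|_{W^{1,\infty}}$ and $\|A^\alpha u\|_2$ obey linear singular Gronwall inequalities, so the solution can be continued.
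\end{proof}

The next proof uses the weak-$L^3$ argument of Meyer and Yamazaki \cite{Meyer,Yam}.

\begin{lemma}\label{fluid}
There is $\eps_\Omega>0$ such that \eqref{Re} implies
\[
\|u(t)\|_\infty\le C+C\sup_{s\le t}\|n(s)\|_\infty^{1/3}\qquad\text{for all }t<T,
\]
with $C$ independent of $t$ and $\kappa$.
\end{lemma}

\begin{proof}
The $L^p$-$L^q$ estimates for the Stokes semigroup \cite{Giga}, together with duality and real interpolation, give
\[
s^{3/4}\|e^{-sA}\mathcal P(f+\nabla\cdot H)\|_2+s^{3/2}\|e^{-sA}\mathcal P(f+\nabla\cdot H)\|_\infty\le C_\Omega\big(\|f\|_1+\|H\|_{L^{3/2,\infty}}\big),
\]
as well as $\|e^{-sA}\mathcal Pf\|_\infty\le C_\Omega s^{-3/4}\|f\|_2$ and $\|e^{-sA}\mathcal P\nabla\cdot H\|_\infty\le C_\Omega s^{-7/8}\|H\|_4$. We use these with $f=n\nabla\phi$ and $H=-\kappa u\otimes u$.

Let $R_0$ be the bracket in \eqref{Re}, let $V:=\sup_{s\le t}\|u(s)\|_{L^{3,\infty}}$, and put $B:=C_\Omega(R_0+|\kappa|V^2)$. For $\rho>0$ split the Duhamel integral $v=u(t)-e^{-tA}u_0$ at the time lag $\rho^2$. This gives $v=v_1+v_2$ with $\|v_1\|_2\le B\rho^{1/2}$ and $\|v_2\|_\infty\le B/\rho$. Hence $|\{|v|>2B/\rho\}|\le\rho^3$ for all $\rho$, and therefore $V\le C_\Omega(R_0+|\kappa|V^2)$. If $\eps_\Omega$ is small, continuity in $t$ yields $V\le2C_\Omega R_0$.

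Now let $U:=\sup_{s\le t}\|u(s)\|_\infty$ and $M:=\sup_{s\le t}\|n(s)\|_\infty$. Since $\|u\otimes u\|_4\le C_\Omega V^{3/4}U^{5/4}$ and $\|n\|_2\le CM^{1/2}$,
\begin{align*}
U&\le C+C\int_0^\infty\min\{s^{-\frac32},s^{-\frac34}M^{\frac12}\}\,ds+C_\Omega|\kappa|\int_0^\infty\min\{s^{-\frac32}V^2,s^{-\frac78}V^{\frac34}U^{\frac54}\}\,ds\\
&\le C+CM^{1/3}+C_\Omega|\kappa|VU .
\end{align*}
For small $\eps_\Omega$ the last term can be absorbed.
\end{proof}

\section{Entire solutions. Estimates which ignore the direction of the flux}\label{s3}

Sections \ref{s3}--\ref{s6} concern the limits which arise from a blow-up, after reflection across the flattened boundary. We fix $K\ge1$. In these sections constants depend only on $K$, unless indicated otherwise.

\begin{definition}\label{adm}
Let $n>0$ and $0<c\le1$ be continuous on $\R^3\times\R$, with $\nabla n\in L^2_{loc}$ and $\nabla c$ continuous. The pair $(n,c)$ is \emph{admissible} if the following hold in the sense of distributions.
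\begin{enumerate}
\item[(i)] $n_t=\Delta n-\nabla\cdot(nb)$ and $c_t=\Delta c-nc$, for some measurable $b$ with $|b|\le K|\nabla c|$.
\item[(ii)] There are a plane $\Pi\subset\R^3$ and $t_*\in\R$ such that on each of the two components of $(\R^3\setminus\Pi)\times\R$
\[
\nabla n\cdot b\le\mathbf 1_{\{t<t_*\}}\nabla n\cdot E\nabla c+\nabla\cdot J,
\]
where $0\le E\le KI$ is a constant symmetric matrix and $|J|\le Kn|\nabla c|$.
\end{enumerate}
\end{definition}

Such pairs satisfy $n_t\in L^2_{loc}(H^{-1}_{loc})$ and $c,\nabla c\in W^{2,1}_{2,loc}$, which justifies the chain rules below. The class is invariant under translations and under the scaling $n_r=r^2n(rx,r^2t)$, $c_r=c(rx,r^2t)$.

For $z=(x,t)$ let
\[
Q_r(z):=B_r(x)\times(t-r^2,t+r^2),\qquad T_r(z):=B_r(x)\times(t+8r^2,t+9r^2)\subset Q_{3r}(z).
\]
The $Q_r(z)$ are the balls of the parabolic metric. We omit the centre if it is the origin. Let $N(z,r)$ be the median of $n$ on $T_r(z)$, so that each of $n\ge N$ and $n\le N$ holds on at least half of $T_r(z)$. We use the scale-invariant quantities
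\begin{gather*}
m(z,r):=r^2N(z,r),\qquad\M(z,r):=r^{-3}\iint_{Q_r(z)}n,\qquad F(z,r):=r^{-2}\iint_{Q_r(z)}n|\nabla c|,\\
X(z,r):=r^{-2}\iint_{Q_r(z)}n^{3/2}c^{1/2},\qquad D(z,r):=r^{-2}\iint_{Q_r(z)}\frac{|\nabla c|^3}{c}.
\end{gather*}
By Chebyshev's inequality,
\begin{equation}\label{cheb}
m(z,r)\le Cr^{-3}\iint_{T_r(z)}n\le C\M(z,3r).
\end{equation}

\begin{definition}
The cylinder $Q_r(z)$ is \emph{$G$-regular} if $X(z,r)\le G\min\{m(z,r),m(z,r)^{3/2}\}$. A cylinder $Q_{r'}(z')$ is \emph{subordinate} to $Q_r(z)$ if $Q_{4r'}(z')\subset Q_{4r}(z)$.
\end{definition}

Since $n$ is continuous and positive, for each pair and each cylinder there is a least finite $G$ such that all subordinate cylinders are $G$-regular. Our aim is to bound it in terms of $K$.

We begin with Moser's logarithmic estimate \cite{Moser}. Its availability for matrix-valued sensitivities is also the starting point of \cite{W15}. We say that a set $U$ \emph{precedes} $U'$ if $U\subset\{t<t_1\}$ and $U'\subset\{t>t_1\}$ for some $t_1$.

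\begin{lemma}\label{expand}
Admissible pairs satisfy $\iint_{Q_r(z)}|\nabla c|^2\le Cr^3$. If $U,U'\subset Q_r(z)$ have measure at least $\eps r^5$ and $U$ precedes $U'$, then $\inf_Un\le C(\eps)\sup_{U'}n$.
\end{lemma}

\begin{proof}
Let $Q_r(z)=Q_1$. The first claim follows by testing $(\partial_t-\Delta)c^2\le-2|\nabla c|^2$ with a cut-off function.

Let $\zeta\in C_0^\infty(B_2)$ be radially nonincreasing with $\zeta=1$ on $B_1$, and put $q(t):=\int\zeta^2\ln n/\int\zeta^2$. Then
\[
\frac d{dt}\int\zeta^2\ln n\ge\frac12\int\zeta^2|\nabla\ln n|^2-C\int_{B_2}(1+|\nabla c|^2).
\]
By the first claim and the weighted Poincaré inequality, there is $\tilde q$ with $|\tilde q-q|\le C_1$ and $\int_{B_1}(\ln n-q)^2\le C\tilde q'$ on $(-1,1)$. Let $t_1$ separate $U$ from $U'$, and put $q_1:=\tilde q(t_1)$. For $L>0$,
\[
\big|\{\ln n\ge q_1+C_1+L\}\cap Q_1\cap\{t<t_1\}\big|\le\int_{-1}^{t_1}\frac{C\tilde q'}{(L+q_1-\tilde q)^2}\,dt\le\frac CL .
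\]
The same bound holds for $\{\ln n\le q_1-C_1-L\}\cap Q_1\cap\{t>t_1\}$. Choosing $L$ with $C/L<\eps$ gives $\inf_Un\le e^{2(C_1+L)}\sup_{U'}n$.
\end{proof}

We record two consequences. First,
\begin{equation}\label{M1}
m(z',r')\le Cm(z,r)\qquad\text{if }T_{r'}(z')\text{ precedes }T_r(z),
\end{equation}
where $C$ also depends on upper bounds for $r/r'$, $r'/r$ and $\operatorname{dist}(z,z')/r$. Second, for every $\eps>0$,
\begin{equation}\label{M2}
n\le C(\eps)N(z,r)\quad\text{in }B_{5r}(x)\times(t-25r^2,t+8r^2)\text{ outside a set of measure }\eps r^5.
\end{equation}

The next lemma says that the presence of cells lowers the oxygen level.

\begin{lemma}\label{deplete}
For each $\eps\in(0,1)$ there is $\eta>0$ with the following property. Suppose that $c\le a$ in $Q_{2r}(z)$, and that $n\ge\eps r^{-2}$ on a set $U\subset Q_r(z)\cap\{t<t_1\}$ with $|U|\ge\eps r^5$. Then $c\le(1-\eta)a$ in $Q_r(z)\cap\{t>t_1+\eps r^2\}$.
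\end{lemma}

\begin{proof}
Let $Q_r(z)=Q_1$. In $Q_2$ the function $v:=1-c/a\in[0,1]$ satisfies $v_t-\Delta v=n(1-v)\ge\eps\mathbf 1_U-v$. The claim follows by comparison, since the Dirichlet heat kernel of $B_2$ has a positive lower bound on $B_1\times B_1\times[\eps,2]$.
\end{proof}

Regular cylinders provide a bound for the flux which is linear in $n$.

\begin{lemma}\label{flux}
We have $F\le X^{2/3}D^{1/3}$. For $0<\sigma\le\frac12$,
\begin{align}
D(z,\sigma r)&\le C\sigma^{3/2}+C\sigma^{-7/2}X(z,r),\label{Dest}\\
\M(z,\sigma r)&\le C\sigma^2\M(z,r)+C\sigma^{-3}F(z,r).\label{Mest}
\end{align}
If $Q_{8r}(z)$ is $G$-regular, then
\begin{equation}\label{lin}
\M(z,r)+F(z,r)\le C(G)\,m(z,8r).
\end{equation}
\end{lemma}

\begin{proof}
Let $z=0$ and $r=1$. The first claim is Hölder's inequality.

For a spatial cut-off function $\zeta$ we have $\int\zeta^3c^{-3/2}|\nabla c|^3=2\int c^{-1/2}\nabla\cdot(\zeta^3|\nabla c|\nabla c)$. Young's inequality and $c\le1$ therefore give
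\[
\iint_{Q_\sigma}\frac{|\nabla c|^3}{c}\le C\iint_{Q_{3\sigma/2}}\big(|\nabla^2c|^{3/2}+\sigma^{-3/2}|\nabla c|^{3/2}\big).
\]
Write $c=h+w$ in $Q_1$, where $h$ is caloric with the parabolic boundary values of $c$. The derivatives of $h$ are bounded in $Q_{3/4}$. By maximal regularity, $\|w\|_{W^{2,1}_{3/2}}^{3/2}\le C\iint_{Q_1}(nc)^{3/2}\le CX(0,1)$. This proves \eqref{Dest}.

For $\rho\in\{1,4\}$ write $n=h+w$ in $Q_\rho$, where now $w$ is the heat potential of $-\nabla\cdot(nb\mathbf 1_{Q_\rho})$. Then $h$ is caloric and $\|w\|_{L^1(Q_\rho)}\le CF(0,\rho)$. For $\rho=1$, the interior estimate for $h$ gives \eqref{Mest}. For $\rho=4$, the subcaloric function $h_-\le|w|$ is at most $CF(0,4)$ in $Q_{7/2}$. Harnack's inequality then yields
\[
\sup_{Q_1}h\le C\big(\inf_{T_1}h+CF(0,4)\big)\le C\big(N(0,1)+F(0,4)\big).
\]
In the last step we averaged $h=n-w$ over $T_1\cap\{n\le N(0,1)\}$. Thus $\M(0,1)\le C(m(0,1)+F(0,4))$. If $Q_8$ is $G$-regular, then \eqref{Dest} with $\sigma=\frac12$ gives
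\[
F(0,4)\le C\big(X(0,8)^{2/3}+X(0,8)\big)\le C(G)m(0,8),
\]
and \eqref{lin} follows from \eqref{M1}.
\end{proof}

Where cells are sparse, the level sets of $n$ behave like those of a supersolution of the heat equation.

\begin{lemma}\label{level}
There is $C_1>0$ such that for each $L\ge1$ one can find $m_0\in(0,1)$ for which $N(0,1)\le m_0$ implies $|\{n>LN(0,1)\}\cap Q_2|\le C_1L^{-8/5}$.
\end{lemma}

\begin{proof}
Take admissible pairs with $N_j:=N_j(0,1)\to0$. It suffices to bound the upper limit of the measures in question by $CL^{-8/5}$, and we may pass to subsequences. By \eqref{M2}, $n_j\to0$ in measure on $W:=B_5\times(-25,8)$.

\emph{Step 1: $n_jc_j\to0$ in $L^1_{loc}(W)$.} For $\delta\in(0,\frac12)$ let $\psi(s):=s^\delta/(1+s^\delta)$. Then $0<s\psi'\le\delta$ and $\frac12\psi'\le-s\psi''\le\frac32\psi'$. For any admissible pair,
\begin{align*}
&(\partial_t-\Delta)\big((2-c)\psi(n)\big)+\nabla\cdot\big((2-c)\psi'(n)nb\big)\\
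&\qquad=\psi nc-(2-c)\psi''\big(|\nabla n|^2-nb\cdot\nabla n\big)+\psi'(2\nabla n-nb)\cdot\nabla c
\ \ge\ \psi nc-C\delta|\nabla c|^2
\end{align*}
by Young's inequality. Test this with $0\le\varphi\in C_0^\infty(W)$. Since $\psi(n_j)\to0$ in $L^1(W)$, Lemma \ref{expand} gives $\limsup\iint\varphi\psi(n_j)n_jc_j\le C(\varphi)\delta$. As $nc\le2\psi(n)nc+\min\{n,1\}$ and $\delta$ is arbitrary, the claim follows.

Let $h_j$ be caloric in $B_4\times(-16,7)$ with the parabolic boundary values of $c_j$. Testing with $h_j-c_j\in[0,1]$ shows that $\nabla(h_j-c_j)\to0$ in $L^2$. Hence
\begin{equation}\label{bsmall}
|b_j|\le C+e_j\quad\text{in }W':=B_3\times(-9,7),\qquad\text{with }e_j\to0\text{ in }L^2(W').
\end{equation}

\emph{Step 2: passage to the limit.} Let $w_j:=n_j/N_j$, $\Phi(s):=Ls/(L+s)$ and $v_j:=\Phi(w_j)\le L$. We have $s\Phi'\le\Phi$, $s^2|\Phi''|\le2\Phi$ and $2\Phi'^2\le L|\Phi''|$. Therefore
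\[
(\partial_t-\Delta)v_j+\nabla\cdot(w_j\Phi'b_j)=|\Phi''|\big(|\nabla w_j|^2-w_jb_j\cdot\nabla w_j\big)\ge\tfrac12|\Phi''||\nabla w_j|^2-v_j|b_j|^2 .
\]
Testing with cut-off functions bounds $|\Phi''||\nabla w_j|^2$ in $L^1_{loc}$. So $\nabla v_j$ is bounded in $L^2_{loc}$, and $\partial_tv_j$ is locally bounded in $L^1+L^2(H^{-1})$. By the Aubin--Lions lemma, $v_j\to v$ a.e.\ along a subsequence. By \eqref{bsmall},
\[
v_t-\Delta v+\nabla\cdot(v\tilde b)+Cv\ge0\quad\text{in }W',\qquad|\tilde b|\le C,
\]
with $C$ independent of $L$. The weak Harnack inequality for nonnegative supersolutions, valid for all exponents below $\frac53$ (\cite{Moser,Tru}, \cite[Ch.~VI]{Lieb}), gives
\[
\|v\|_{L^{8/5}(Q_2)}\le C\operatorname*{ess\,inf}_{B_2\times(5,6)}v .
\]
The right side is at most $C$, by \eqref{M2} and $v_j\le w_j$. Since $\{n_j>LN_j\}=\{v_j>L/2\}$, Chebyshev's inequality completes the proof.
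\end{proof}

Because $\frac85>\frac32$, a covering argument of the type used in \cite{CP} now produces a gain. This step depends on the dimension being at most three.

\begin{lemma}\label{sparse}
There are $m_0\in(0,1)$ and $C>0$ with the following property. If $m(z,r)\le m_0$ and all cylinders subordinate to $Q_r(z)$ are $G$-regular, then $Q_r(z)$ is $(C+\frac G4)$-regular.
\end{lemma}

\begin{proof}
Let $Q_r(z)=Q_1$. For large $L$ take $m_0$ from Lemma \ref{level} and put $k:=LN(0,1)$. If $z\in Q_1$ and $n(z)>k$, then by continuity there is a largest $r(z)\in\{2^{-i}:i\ge2\}$ with $N(z,r(z))>k$. We have $n>k$ on half of $T_{r(z)}(z)\subset Q_2$. For large $L$, Lemma \ref{level} thus forces $r(z)\le2^{-6}$, and then $N(z,16r(z))\le k$ by maximality.

Vitali's lemma provides disjoint cylinders $Q_{3r_i}(z_i)$, $r_i=r(z_i)$, such that the $Q_{16r_i}(z_i)$ cover $Q_1\cap\{n>k\}$. The latter cylinders are subordinate to $Q_1$, and $\sum r_i^5\le C|\{n>k\}\cap Q_2|\le CL^{-8/5}$. Hence
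\[
X(0,1)\le|Q_1|k^{3/2}+G\sum_i(16r_i)^5k^{3/2}\le\big(CL^{3/2}+CGL^{-1/10}\big)m(0,1)^{3/2}.
\]
It remains to fix $L$ large.
\end{proof}

\section{A reverse Hölder inequality away from the boundary}\label{s4}

Away from $\Pi$ the rotational flux contributes only a divergence to the entropy balance. At low oxygen levels the whole flux is a perturbation.

\begin{lemma}\label{interior}
Let $a_0:=(K+1)^{-2}$. There is $G_0$ such that $Q_r(z)$, $z=(x,t)$, is $G_0$-regular whenever $B_{4r}(x)\cap\Pi=\emptyset$ or $c\le a_0$ in $Q_{4r}(z)$.
\end{lemma}

\begin{proof}
Let $Q_r(z)=Q_1$.

\emph{Step 1.} We claim that, with $k:=1+\iint_{Q_2}n$,
\begin{equation}\label{RH}
\|n\|_{L^{5/3}(Q_1)}+X(0,1)\le Ck .
\end{equation}
The hypothesis is used here only on $Q_2$. In the first case take $E,J$ from Definition \ref{adm}. In the second case set $E=0$ and $J=0$. Put
\[
\tilde E:=I+\mathbf 1_{\{t<t_*\}}E,\qquad e:=\frac{\nabla c\cdot\tilde E\nabla c}{2c},\qquad w:=\frac nk,\qquad\Psi:=k(w\ln w-w+1).
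\]
For any directional derivative $p=\partial_\xi c$,
\[
(\partial_t-\Delta)\frac{p^2}{2c}=-p\,\partial_\xi n-\frac{np^2}{2c}-c\Big|\nabla\frac pc\Big|^2 .
\]
As $\tilde E$ is nonincreasing in time, it follows that $(\partial_t-\Delta)e\le-\nabla n\cdot\tilde E\nabla c-ne$. Moreover,
\[
(\partial_t-\Delta)\Psi=-\frac{|\nabla n|^2}n+\nabla n\cdot b-\nabla\cdot(nb\ln w).
\]
In both cases
\[
\nabla n\cdot(b-\tilde E\nabla c)-\nabla\cdot J\le\frac{|\nabla n||\nabla c|}{\sqrt c}\le\frac34\frac{|\nabla n|^2}{n}+\frac13\frac{n|\nabla c|^2}{c}.
\]
Adding these relations gives
\begin{equation}\label{locent}
(\partial_t-\Delta)(\Psi+e)+\frac14\frac{|\nabla n|^2}n+\frac16n|\nabla c|^2\le\nabla\cdot(J-nb\ln w).
\end{equation}

Let $\zeta\in C_0^\infty(Q_2;[0,1])$ equal $1$ on $Q_1$. From $(\partial_t-\Delta)(c\ln c)\le-|\nabla c|^2/c+n$ we get $\iint e\zeta^2\le Ck$. Test \eqref{locent} with $\zeta^4$. By Young's inequality the right side contributes at most $\frac1{12}\iint n|\nabla c|^2\zeta^4+C\iint n(1+\ln^2w)\zeta^2$. After division by $k$ we obtain
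\[
Y:=\sup_t\int w\zeta^4+\iint\Big(\frac{|\nabla w|^2}w+w|\nabla c|^2\Big)\zeta^4\le C+C\iint w^{6/5}\zeta^2\le C+C\|w\zeta^4\|_{L^{5/3}}^{1/2}.
\]
The last step uses Hölder's inequality and $\iint_{Q_2}w\le1$. The parabolic Sobolev inequality for $\sqrt w\zeta^2$ gives $\|w\zeta^4\|_{L^{5/3}}\le C(1+Y)$. Hence $Y\le C$ and $\|n\|_{L^{5/3}(Q_1)}\le Ck$.

Next, testing
\[
(\partial_t-\Delta)(nc)=-n^2c-2\nabla n\cdot\nabla c+nb\cdot\nabla c-\nabla\cdot(ncb)
\]
with $\zeta^4$ and using $Y\le C$ gives $\iint_{Q_1}n^2c\le Ck$. By the Cauchy--Schwarz inequality, $X(0,1)\le Ck$.

\emph{Step 2.} We replace the mean by the median, using the absorption argument of \cite{Simon}. Iterating $N(z,s)\le CN(z,2s)$ and using \eqref{M1} once more, we find $p\ge2$ with $N(z,s)\le Cs^{-p}N(0,1)$ for $z\in Q_{5/2}$ and $s\le\frac14$. Let $\bar n(z,s)$ be the mean of $n$ on $Q_s(z)$, and put
\[
Z:=\sup\{\rho^p\bar n(z,\rho):Q_{5\rho/4}(z)\subset Q_{5/2}\}<\infty .
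\]
Cover such a $Q_\rho(z)$ by boundedly many $Q_s(z')$ with $s=\rho/12$ and $z'\in Q_\rho(z)$. By \eqref{M2}, Hölder's inequality and the rescaled form of \eqref{RH},
\[
\bar n(z',s)\le C(\eps)N(z',s)+C\eps^{2/5}\big(s^{-2}+\bar n(z',2s)\big).
\]
The pair $(z',2s)$ is again allowed in the definition of $Z$. Thus $Z\le C(\eps)(1+N(0,1))+C\eps^{2/5}Z$. For small $\eps$ this gives $k\le C(1+m(0,1))$, and so
\begin{equation}\label{Xint}
X(0,1)\le C(1+m(0,1)).
\end{equation}

\emph{Step 3.} Let $G<\infty$ be the least constant for which all cylinders subordinate to $Q_1$ are $G$-regular. Each of them satisfies the hypothesis of the lemma. Those with $m>m_0$ are $C$-regular by \eqref{Xint}. The others are $(C+\frac G4)$-regular by Lemma \ref{sparse}. Hence $G\le C+\frac G4$.
\end{proof}

\section{The boundary. Induction on the oxygen level}\label{s5}

We first show that regularity at positive times limits the number of cells present shortly after time zero. The constant must not depend on $\Lambda$.

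\begin{lemma}\label{mass}
Let $\Lambda\ge4$ be a power of $2$. Suppose that $Q_{\rho/10}(z')$ is $G$-regular for all dyadic $\rho\in[\frac1\Lambda,\frac12]$ and all $z'\in B_{20}\times(\rho^2,4\rho^2)$. Then any points $y_i\in B_1$ with mutual distances at least $\frac1\Lambda$ satisfy
\[
\sum_im\big((y_i,0),\tfrac1\Lambda\big)\le C_0(G)\,\Lambda\,m(0,1).
\]
\end{lemma}

\begin{proof}
Constants may depend on $G$. Let $\rho$ be as above and $y\in B_{19}$. Cover $B_\rho(y)\times(\rho^2,4\rho^2)$ by boundedly many $Q_{\rho/80}(z')$ with centres in this set. Each $T_{\rho/10}(z')$ precedes $T_\rho(y,0)$. So \eqref{lin}, \eqref{M1} and \eqref{cheb} give
\begin{equation}\label{layer}
\int_{\rho^2}^{4\rho^2}\!\!\int_{B_\rho(y)}\Big(\frac n\rho+n|\nabla c|\Big)\le C\rho^2m((y,0),\rho)\le\frac C\rho\int_{8\rho^2}^{9\rho^2}\!\!\int_{B_\rho(y)}n .
\end{equation}
Let $Y(\rho):=\sup_{\rho^2\le t\le4\rho^2}\int_{B_{2+10\sqrt\rho}}n(\cdot,t)$. Integrating \eqref{layer} in $y$ and using $11\sqrt\rho+2\rho\le10\sqrt{2\rho}$, we obtain
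\[
\int_{\rho^2}^{4\rho^2}\!\!\int_{B_{2+11\sqrt\rho}}\Big(\frac n\rho+n|\nabla c|\Big)\le C\rho\,Y(2\rho).
\]
Take $\varphi\in C_0^\infty(B_{2+11\sqrt\rho};[0,1])$ with $\varphi=1$ on $B_{2+10\sqrt\rho}$, $|\nabla\varphi|\le C\rho^{-1/2}$ and $|\Delta\varphi|\le C\rho^{-1}$. Integrating $\frac d{dt}\int n\varphi=\int n(\Delta\varphi+b\cdot\nabla\varphi)$ from $t$ to $4\rho^2$ gives
\[
Y(\rho)\le(1+C\sqrt\rho)\,Y(2\rho).
\]
For $\rho=\frac12$ the same identity, the first inequality in \eqref{layer} and \eqref{M1} give
\[
Y(\tfrac12)\le C\int_{1/4}^1\int_{B_{13}}(n+n|\nabla c|)\le Cm(0,1).
\]
The product of the factors $1+C\sqrt\rho$ over dyadic $\rho<1$ converges, so $Y(2/\Lambda)\le Cm(0,1)$. The sets $T_{1/\Lambda}(y_i,0)$ have bounded overlap. By \eqref{cheb}, the sum in question is therefore at most $C\Lambda Y(2/\Lambda)$.
\end{proof}

The following is our central estimate.

\begin{lemma}\label{key}
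There is $G_*=G_*(K)$ such that, for every admissible pair, every cylinder is $G_*$-regular.
\end{lemma}

\begin{proof}
For $a>0$ let $\mathcal G(a)\le\infty$ be the least constant such that, for all admissible pairs, $Q_r(z)$ is $\mathcal G(a)$-regular whenever $c\le a$ in $Q_{4r}(z)$. The function $\mathcal G$ is nondecreasing, and $\mathcal G(a_0)<\infty$ by Lemma \ref{interior}. Suppose that $\mathcal G(1)=\infty$, and put
\[
a_*:=\sup\{a:\mathcal G(a)<\infty\}\in[a_0,1],\qquad a_j:=a_*+\tfrac1j .
\]

\emph{Step 1: a defect measure.} Choose a pair and a cylinder $Q_r(z)$ which is not $j$-regular, with $c\le a_j$ in $Q_{4r}(z)$. Let $G_j\in[j,\infty)$ be the least constant for which all subordinate cylinders are $G_j$-regular. One of these is not $\frac{G_j}2$-regular, and we rescale it to $Q_1$. This produces admissible pairs $(n_j,c_j)$ such that
\begin{itemize}
\item $c_j\le a_j$ in $Q_4$,
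\item all cylinders subordinate to $Q_1$ are $G_j$-regular,
\item $Q_1$ is not $\frac{G_j}2$-regular.
\end{itemize}
By Lemma \ref{sparse}, $m_j:=m_j(0,1)>m_0$ for large $j$. The measures $(G_jm_j)^{-1}n_j^{3/2}c_j^{1/2}\mathbf 1_{Q_1}\,dx\,dt$ thus have mass between $\frac12\sqrt{m_0}$ and $1$. A subsequence converges weakly to a measure $\mu\ne0$ on $\overline{Q_1}$. For cylinders subordinate to $Q_1$,
\begin{equation}\label{frost}
\mu(Q_r(z))\le\omega(z,r):=r^2\liminf_j\frac{m_j(z,r)}{m_j}\le\frac{r^2}{m_0}\liminf_jm_j(z,r).
\end{equation}

\emph{Step 2: $\mu$ lives on a plane at a single time.} For $z\in\overline{Q_1}$ and $r\le\frac12$, \eqref{M1} gives $m_j(z,r)\le C(r)m_j$. Hence $\omega(z,r)<\infty$. It also follows that $\mu(Q_r(z))=0$ if this cylinder is $G$-regular for a fixed $G$ and all large $j$. By Lemma \ref{interior}, the planes $\Pi_j$ therefore cannot escape to infinity. Along a subsequence they converge to a plane $\Pi$, and $\operatorname{supp}\mu\subset\Pi\times\R$.

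Suppose that $z=(x,t)$ and $z'=(x',t')$ belong to $\operatorname{supp}\mu$ and that $t<t'$. Fix $r>0$ with $18r^2<t'-t$. By \eqref{frost}, $\liminf m_j(z,r)>0$. Lemma \ref{deplete}, applied in $Q_2$, gives $\eta>0$ such that, for large $j$,
\[
c_j\le(1-\eta)a_j\le(1-\tfrac\eta2)a_*
\]
in a fixed neighbourhood of $z'$. As $\mathcal G((1-\frac\eta2)a_*)<\infty$, the measure $\mu$ vanishes near $z'$, a contradiction.

After a shift in time, $\mu$ is thus supported in $\Pi\times\{0\}$. We regard it as a measure on $\Pi$, and write $x$ instead of $(x,0)$ in $m_j$ and $\omega$.

\emph{Step 3: near typical points, cells are present along the whole plane.} Write $\mu=f\mathcal H^2+\mu_s$ with $\mu_s$ singular. For $\Theta>0$ let $Z$ be the set of $x\in\operatorname{supp}\mu$ such that either $r^{-2}\mu(B_r(x))\to\infty$ as $r\to0$, or $x$ is a Lebesgue point of $f$ with $f(x)>\Theta$. The first alternative holds $\mu_s$-a.e., so we can fix $\Theta$ with $\mu(Z)>0$.

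Let $\Lambda\ge4$ be any power of $2$. We claim that for each $x\in Z$ and all sufficiently small $r<\frac1{100}$,
\begin{equation}\label{good}
\liminf_jm_j(y,\rho)\ge m_0\Theta\qquad\text{for all }y\in\Pi\cap B_{30r}(x)\text{ and }\rho\in[\tfrac r{10\Lambda},r].
\end{equation}
At a Lebesgue point we have $\mu(B_\rho(y))\ge\pi\rho^2f(x)-o(r^2)\ge\Theta\rho^2$, and \eqref{frost} applies. In the other case \eqref{frost} shows that $\liminf_jm_j(x,\frac r{20\Lambda})\to\infty$ as $r\to0$, while $m_j(x,\frac r{20\Lambda})\le C(\Lambda)m_j(y,\rho)$ by \eqref{M1}.

\emph{Step 4: after time zero the induction hypothesis applies.} Let $(x,r)$ satisfy \eqref{good}. Let $\rho=2^{-i}r\in[\frac r\Lambda,\frac r2]$ and $z'=(x',t')\in B_{20r}(x)\times(\rho^2,4\rho^2)$.

If $\operatorname{dist}(x',\Pi)\ge\rho$, then $Q_{\rho/10}(z')$ is $G_0$-regular for large $j$, by Lemma \ref{interior}.

Otherwise $|x'-y|<2\rho$ for some $y$ in a fixed finite $\rho$-net of $\Pi\cap B_{21r}(x)$. By \eqref{good}, for large $j$ we have $n_j\ge m_0\Theta\rho^{-2}$ on half of $T_{\rho/10}(y,0)$, and this set lies in $\{t<\rho^2/10\}$. Lemma \ref{deplete}, applied in $Q_{3\rho}(y,0)$, gives
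\[
c_j\le a':=(1-\tfrac\eta2)a_*\qquad\text{in }B_{3\rho}(y)\times(\tfrac12\rho^2,9\rho^2)\supset Q_{4\rho/10}(z')
\]
for large $j$, with $\eta>0$ depending only on $m_0\Theta$. So $Q_{\rho/10}(z')$ is $\mathcal G(a')$-regular.

Only finitely many $\rho$ and $y$ occur. For large $j$ we may thus apply Lemma \ref{mass}, centred at $x$ and scaled by $r$, with $G:=\max\{G_0,\mathcal G(a')\}$. This number does not depend on $\Lambda$, so we can fix $\Lambda\ge2C_0(G)$. Dividing by $m_j$ and letting $j\to\infty$, we obtain
\begin{equation}\label{halve}
\sum_i\omega(y_i,\tfrac r\Lambda)\le\tfrac12\,\omega(x,r)
\end{equation}
for all $\frac r\Lambda$-separated points $y_i\in B_r(x)$.

\emph{Step 5: conclusion.} For integers $k>100$ let $Z_k$ be the set of $x\in Z$ for which \eqref{good} holds for all $r\le\frac1k$. Then $Z=\bigcup_kZ_k$. We claim that for all $l\ge0$, $x\in Z_k$ and $r\le\frac1k$ the outer measure satisfies
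\[
\mu^*(Z_k\cap B_r(x))\le2^{-l}\omega(x,r).
\]
For $l=0$ this is \eqref{frost}. For the inductive step take a maximal $\frac r\Lambda$-separated subset $\{y_i\}$ of $Z_k\cap B_r(x)$. The balls $B_{r/\Lambda}(y_i)$ cover this set, and \eqref{halve} gives the claim for $l+1$. Hence each $Z_k$ is a null set, which contradicts $\mu(Z)>0$.
\end{proof}

\section{A Liouville theorem}\label{s6}

By Lemma \ref{key}, the linear flux bound \eqref{lin} holds on all cylinders. Cells therefore cannot appear suddenly, whereas a bounded supply of oxygen requires their absence in the distant past.

\begin{lemma}\label{liou}
There is no admissible pair with bounded $n$.
\end{lemma}

\begin{proof}
Suppose that there is one. We omit the centre $z=0$.

\emph{Step 1: $\inf_{R\ge1}\M(R)>0$.} By Lemma \ref{key} and \eqref{cheb}, $X(r/3)\le C\M(r)^{3/2}$. For $\theta,\sigma\le\frac16$, Lemma \ref{flux} thus gives
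\[
\M(\theta r)\le C\big(\theta^2+\theta^{-3}D(\tfrac r3)^{1/3}\big)\M(r),\qquad D(\tfrac r3)\le C\sigma^{3/2}+C\sigma^{-7/2}\M(\tfrac r\sigma)^{3/2}.
\]
Choose first $\theta$, then $\sigma=\theta^l$, and then $\eps>0$, so that $\M(\theta^{-l}r)\le\eps$ implies $\M(\theta r)\le\M(r)$. Suppose that $R\ge1$ and $\M(R)\le\theta^{3l}\eps$. The inequality $\M(\theta^iR)\le\theta^{-3l}\M(R)$ is trivial for $i\le l$, and follows for all $i$ by induction. Hence $0<\M(1)\le C\M(R)$, which proves the claim.

\emph{Step 2: $n_r\to0$ in $L^1_{loc}(\{t<0\})$ as $r\to\infty$.} Let $\Gamma$ be the heat kernel of $\R^3$. Duhamel's formula gives
\[
h(s):=\int\Gamma(x,s)c(x,-s)\,dx=c(0,0)+\int_{-s}^0\int\Gamma(x,-t)\,nc\,dx\,dt .
\]
For each $(x_1,t_1)$ we have $c(x_1,t_1)\le\int\Gamma(x-x_1,s+t_1)c(x,-s)\,dx=h(s)+o(1)$ as $s\to\infty$. Hence $h(s)\to\bar c:=\sup c>0$. For $t<0$ and $0<s_1<s_2$ it follows that
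\begin{gather*}
\int\Gamma(x,-t)(\bar c-c_r(x,t))\,dx=\bar c-h(-r^2t)\to0,\\
\int_{-s_2}^{-s_1}\!\!\int\Gamma(x,-t)\,n_rc_r=h(r^2s_2)-h(r^2s_1)\to0 .
\end{gather*}
So $n_r\to0$ locally in measure on $\{t<0\}$. The medians then tend to zero, and \eqref{lin} gives convergence in $L^1_{loc}$.

\emph{Step 3: contradiction.} As $n$ is bounded, $r^{-3}\M(r)\to0$. Let $r_j$ maximize this function on $[j,\infty)$, and put $w_j:=n_{r_j}/\M(r_j)$. Then $\iint_{Q_1}w_j=1$, and $\iint_{Q_R}w_j\le R^6$ for $R\ge1$. By Steps 1 and 2, $w_j\to0$ in $L^1_{loc}(\{t<0\})$. Moreover, $\partial_tw_j=\Delta w_j-\nabla\cdot(w_jb_j)$, and \eqref{lin} and \eqref{cheb} give
\begin{equation}\label{wflux}
\iint_{Q_\rho(z)}w_j|b_j|\le\frac C\rho\iint_{Q_{24\rho}(z)}w_j .
\end{equation}

Let $y(R,\tau):=\limsup_j\int_{-\tau}^\tau\int_{B_R}w_j$. Take $0\le\varphi\in C_0^\infty(B_2)$ with $\varphi=1$ on $B_1$. Take $0\le\psi\in C_0^\infty(-2\tau,2\tau)$ with $\psi'\le0$ on $[-\tau,\infty)$ and $\psi'\le-1$ on $[-\tau,\tau]$. Test the equation with $\varphi(x/R)\psi(t)$. The region where $\psi'>0$ lies in $\{t<-\tau\}$ and contributes nothing in the limit. Estimating the flux by \eqref{wflux} with $\rho=\sqrt{2\tau}$, we find
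\[
y(R,\tau)\le\frac{C(\tau)}R\,y(3R,1200\tau)\qquad\text{for all large }R .
\]
Seven iterations give $1\le y(R,1)\le CR^{-7}R^6$ for all large $R$, which is absurd.
\end{proof}

\section{Boundedness. Proof of Theorem \ref{T1}}\label{s7}

We return to \eqref{sys}, and suppose that the densities are not bounded uniformly in time and in the values of $\kappa$ allowed by \eqref{Re}. By Lemmas \ref{local} and \ref{fluid} there are then solutions $(n_j,c_j,u_j)$ and times $t_j>t_0$ with
\begin{equation}\label{seq}
M_j:=\|n_j(t_j)\|_\infty=\sup_{t\le t_j}\|n_j(t)\|_\infty\to\infty,\qquad\sup_{t\le t_j}\|u_j(t)\|_\infty\le CM_j^{1/3}.
\end{equation}

\begin{lemma}\label{grad}
In this situation $\delta_j:=M_j^{-1/2}\sup_{t_0/2\le t\le t_j}\|\nabla c_j(t)\|_\infty\to0$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $x_j\in\bO$ and $s_j\in[\frac{t_0}2,t_j]$ with $\ell_j|\nabla c_j(x_j,s_j)|\ge\delta>0$, where $\ell_j:=M_j^{-1/2}$. For $t\le0$ set
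\[
(\tilde n_j,\tilde c_j,\tilde u_j)(x,t):=\big(\ell_j^2n_j,\ c_j/c^*,\ \ell_ju_j\big)(x_j+\ell_jx,s_j+\ell_j^2t).
\]
Then $0\le\tilde n_j,\tilde c_j\le1$. The velocity $\tilde u_j$ and the rescaled exchange coefficient $\ell_jg$ tend to zero uniformly. The chemotactic drift $b_j=c^*S\nabla\tilde c_j$ satisfies $|b_j|\le K|\nabla\tilde c_j|$, where $K:=1+c^*\sup_{c\le c^*}|S|$.

Local $W^{2,1}_p$ estimates up to the boundary bound $\nabla\tilde c_j$ in a Hölder space on unit cylinders. The equation for $\tilde n_j$ then has bounded flux, so $\tilde n_j$ is locally bounded in a Hölder space and $\nabla\tilde n_j$ in $L^2$ \cite{Lieb}. Along a subsequence the domains converge to $\R^3$ or to a half-space, $(\tilde n_j,\tilde c_j,\nabla\tilde c_j)\to(n,c,\nabla c)$ locally uniformly, and $b_j\overset*\rightharpoonup b$. The limit solves the equations of Definition \ref{adm}(i) for $t<0$, with no-flux conditions in the weak sense, and $\nabla c(0,0)\ne0$.

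In the case of a half-space we let $\Pi$ be its boundary and reflect $n$ and $c$ evenly. Otherwise $\Pi$ is arbitrary. We continue the solution to $t>0$ with $b=0$. If $n$ vanished at some point, Harnack's inequality and uniqueness of bounded solutions would give $n\equiv0$. Then $c$ would be a bounded entire caloric function, and hence constant. So $n>0$, and in the same way $c>0$.

It remains to check (ii), with $t_*=0$. By reflection it suffices to work inside the limit domain. Let $\Sigma_j(x,n,c):=c^*\int_0^nS_{\rm rot}(x_j+\ell_jx,M_js,c^*c)\,ds$, and put $J_j:=\Sigma_j(x,\tilde n_j,\tilde c_j)\nabla\tilde c_j$. Then $|J_j|\le K\tilde n_j|\nabla\tilde c_j|$. Since $\Sigma_j$ and $\partial_c\Sigma_j$ are skew-symmetric and $\nabla_x\Sigma_j=O(\ell_j)$,
\[
\nabla\tilde n_j\cdot b_j=c^*\nabla\tilde n_j\cdot S_{\rm sym}(x_j+\ell_jx)\nabla\tilde c_j+\nabla\cdot J_j+O(\ell_j).
\]
Along a subsequence the right side tends in distributions to $\nabla n\cdot E\nabla c+\nabla\cdot J$, where $E=c^*S_{\rm sym}(\lim x_j)$ and $|J|\le Kn|\nabla c|$. On the other hand, with $\Phi(s)=s\ln s$,
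\[
\nabla\tilde n_j\cdot b_j-\frac{|\nabla\tilde n_j|^2}{\tilde n_j}=(\partial_t-\Delta)\Phi(\tilde n_j)+\nabla\cdot\big(\tilde n_j\Phi'(\tilde n_j)b_j+\Phi(\tilde n_j)\tilde u_j\big).
\]
The right side converges to the corresponding expression for $(n,b)$, which equals $\nabla n\cdot b-|\nabla n|^2/n$. Weak lower semicontinuity of the dissipation now gives (ii). Thus $(n,c)$ is admissible with $n\le1$, contrary to Lemma \ref{liou}.
\end{proof}

Lemma \ref{grad} makes the chemotactic flux negligible at the scale $M_j^{-1/2}$. At larger scales consumption has the same effect.

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Assume \eqref{seq}. We drop the index $j$ from the solutions and from $M_j$. Fix $L\ge1$ and put $s:=t_j-LM^{-2/3}$, so that $s>\frac34t_0$ for large $j$. Let $h$ solve
\[
h_t+u\cdot\nabla h=\Delta h,\qquad\partial_\nu h=0,\qquad h(s)=n(s).
\]
Nash's $L^1$-$L^\infty$ estimate \cite{Nash} holds with a constant independent of the solenoidal field $u$. Therefore
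\begin{equation}\label{nash}
\|h(t_j)\|_\infty\le C_\Omega(t_j-s)^{-3/2}\|n_0\|_1=C_\Omega L^{-3/2}M\|n_0\|_1\le\tfrac12M
\end{equation}
once $L$ is fixed large enough. From now on constants may depend on $L$.

Let $x\in\bO$, $t\in[s,t_j]$ and $r^2\le4LM^{-2/3}$, so that $r|u|\le C$. Test the second equation with $(1+\sqrt c)\zeta^2$, where $\zeta$ is a spatial cut-off function at scale $r$. The boundary term is at most $Cr^4$, and we obtain
\[
\int_{t-r^2}^t\int_{\Omega\cap B_r(x)}\big(nc+c^{-1/2}|\nabla c|^2\big)\le Cr^3 .
\]
Since $n|\nabla c|\le M^{3/4}(nc)^{1/4}c^{-1/4}|\nabla c|$, Hölder's inequality gives
\begin{equation}\label{large}
\int_{t-r^2}^t\int_{\Omega\cap B_r(x)}n|\nabla c|\le CM^{3/4}r^{7/2}.
\end{equation}
Split $\mathcal D_s[nS\nabla c](t)$ according to time lags in $(r^2/4,r^2]$, where $r=2^iM^{-1/2}$ and $i\in\mathbb Z$. By \eqref{gauss} and Lemma \ref{grad}, each part is at most $CM\delta_j2^i$. By \eqref{gauss} and \eqref{large}, it is also at most $CM2^{-i/2}$. Summing the smaller of the two bounds,
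\[
\|\mathcal D_s[nS\nabla c](t)\|_\infty\le CM\delta_j^{1/3}.
\]
By \eqref{duh}, the difference $w:=n-h$ satisfies $w=\mathcal D_s[nS\nabla c]+\mathcal D_s[wu]$. Hence
\[
\|w(t)\|_\infty\le CM\delta_j^{1/3}+CM^{1/3}\int_s^t(t-\sigma)^{-1/2}\|w(\sigma)\|_\infty\,d\sigma .
\]
As $M^{2/3}(t_j-s)=L$, the singular Gronwall lemma yields $\|w(t_j)\|_\infty\le CM\delta_j^{1/3}$. Together with \eqref{nash} this gives $M\le\frac12M+o(M)$, a contradiction.

So $n$ is bounded uniformly in $t$ and $\kappa$. By Lemma \ref{fluid} the same holds for $u$, and Lemma \ref{local} gives $T=\infty$. Finally, the equation for $c$ now has bounded coefficients, so $W^{2,1}_p$ estimates bound $\nabla c$ for $t\ge t_0$.
\end{proof}

\section{The Stokes limit. Proof of Theorem \ref{T2}}\label{s8}

With uniform bounds at hand we can follow the strategy of \cite{WWX}. Let $g\equiv0$. The constants $C,\lambda>0$ below are independent of $\kappa$ and may change from line to line. We write $\overline{n_0}$ for the mean of $n_0$.

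\begin{lemma}\label{decay}
The solutions from Theorem \ref{T1} satisfy
\[
\|n(t)-\overline{n_0}\|_\infty+\|c(t)\|_{W^{1,\infty}}+\|(u\otimes u)(t)\|_4\le Ce^{-\lambda t}.
\]
\end{lemma}

\begin{proof}
Since $n$ is bounded and has fixed positive mass, Poincaré's inequality gives
\begin{equation}\label{poinc}
\|\varphi\|_{W^{1,2}}^2\le C\int_\Omega\big(|\nabla\varphi|^2+n\varphi^2\big)\qquad\text{for all }\varphi\in W^{1,2}(\Omega).
\end{equation}
Testing the second equation with $c$ thus shows that $\|c\|_2$ decays exponentially. So does $\|c\|_{W^{1,\infty}}$, by the linear estimate $\|c(t)\|_{W^{1,\infty}}\le C\|c(t-1)\|_2$. The inequalities
\[
\frac d{dt}\|n-\overline{n_0}\|_2^2+\|\nabla n\|_2^2\le C\|\nabla c\|_2^2,\qquad\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C\|n-\overline{n_0}\|_2^2
\]
give exponential decay of $n-\overline{n_0}$ and $u$ in $L^2$. To conclude, we use $\|u\otimes u\|_4\le C\|u\|_2^{1/2}$ and the linear estimate $\|n(t)-\overline{n_0}\|_\infty\le C\|n(t-1)-\overline{n_0}\|_2+C\sup_{[t-1,t]}\|\nabla c\|_\infty$.
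\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $(\hat n,\hat c,\hat u)$ be the difference of the solutions for $\kappa$ and for $0$. It vanishes initially, satisfies $\int_\Omega\hat n=0$, and solves
\begin{gather*}
\hat n_t+u^{(\kappa)}\cdot\nabla\hat n=\nabla\cdot(\nabla\hat n-H_1),\qquad\hat c_t+u^{(\kappa)}\cdot\nabla\hat c=\Delta\hat c-n^{(\kappa)}\hat c-H_2,\\
\hat u_t+A\hat u=\mathcal P\big(\hat n\nabla\phi-\kappa\nabla\cdot(u^{(\kappa)}\otimes u^{(\kappa)})\big),
\end{gather*}
with no-flux conditions for $\hat n$ and $\hat c$. Here $H_1$ is the difference of the two chemotactic fluxes plus $(n^{(0)}-\overline{n_0})\hat u$, and $H_2=c^{(0)}\hat n+\hat u\cdot\nabla c^{(0)}$. By Lemma \ref{decay},
\[
|H_1|\le C|\nabla\hat c|+Ce^{-\lambda t}(|\hat n|+|\hat c|+|\hat u|),\qquad|H_2|\le Ce^{-\lambda t}(|\hat n|+|\hat u|).
\]
Let $y:=\|\hat u\|_2^2+B\|\hat n\|_2^2+B^2\|\hat c\|_2^2$ with $B\ge1$. Testing each equation with its unknown and using \eqref{poinc} gives
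\begin{align*}
\tfrac d{dt}\|\hat u\|_2^2+\|\nabla\hat u\|_2^2&\le C\|\hat n\|_2^2+C\kappa^2e^{-\lambda t},\\
\tfrac d{dt}\|\hat n\|_2^2+\|\nabla\hat n\|_2^2&\le C\|\nabla\hat c\|_2^2+Ce^{-\lambda t}y,\\
\tfrac d{dt}\|\hat c\|_2^2+\tfrac1C\|\hat c\|_{W^{1,2}}^2&\le Ce^{-\lambda t}y .
\end{align*}
For large $B$, Poincaré's inequality yields $y'+\frac1Cy\le Ce^{-\lambda t}(y+\kappa^2)$. As $y(0)=0$, we obtain $y^{1/2}\le C|\kappa|e^{-\lambda t}$ after decreasing $\lambda$.

Let $Z(t):=\|\hat n(t)\|_\infty+\|\hat c(t)\|_{W^{1,\infty}}+\|\hat u(t)\|_\infty$. For $\tau\in(0,1)$, apply Duhamel's formula from $s=\max\{t-\tau,0\}$. The smoothing estimates for the Neumann and Stokes semigroups give
\[
Z(t)\le C(\tau)y(s)^{1/2}+C\tau^{1/4}\sup_{[s,t]}Z+C|\kappa|e^{-\lambda t}.
\]
Multiply by $e^{\lambda t}$ and take the supremum over an arbitrary interval $(0,t_1)$. For small $\tau$ the middle term is absorbed, and $Z(t)\le C|\kappa|e^{-\lambda t}$ follows.
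\end{proof}

\end{document}
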